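\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\val}{val}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Umin}{U^{\preceq}}
\let\eps=\varepsilon

\title{Query-Optimal Computation of Radius, Diameter, and all Eccentricities in Graphs with Small Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dragan, Ducoffe, Habib and Viennot introduced certificates for the radius, the diameter and all eccentricities of a graph. These are sets of nodes whose distances to the rest of the graph suffice to bound every eccentricity. For graphs with $n$ nodes, $m$ edges and certificates of size $\ell$, they solved the three problems in time $O(m\ell\log^3 n)$, $O(m\sqrt{\ell n}\log^{3/2}n)$ and $O(m\ell^2\log^2 n)$ respectively. They left open whether the diameter can be computed as fast as the radius.

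We solve each of the three problems by a Las Vegas algorithm that performs $O(\ell\log(2n/\ell))$ breadth-first searches and takes $O(m\ell\log(2n/\ell))$ time, both in expectation. For all $16\le\ell\le n$, this number of one-to-all distance queries is optimal up to a constant factor, even among Monte Carlo algorithms. For the diameter, the linear dependence of the running time on $\ell$ cannot be polynomially improved unless SETH fails. We also give a negative answer to a question of the same authors on the size of approximate diameter certificates.
\end{abstract}

\section{Introduction}

We study how fast the radius, the diameter and the eccentricities of a graph can be computed when their values have a short proof. On sparse graphs, these problems need essentially quadratic time under standard conjectures~\cite{RV13,AWW16}. Yet exact algorithms often solve them on large real networks with a few breadth-first searches (BFS)~\cite{TK11,BCH15}. A BFS from a node $x$ gives its eccentricity $e(x)$, and it gives the bounds $d(u,x)\le e(u)\le d(u,x)+e(x)$ for every node $u$. The algorithms stop once the accumulated bounds determine the answer.

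Dragan, Ducoffe, Habib and Viennot~\cite{DDHV} turned this stopping condition into a graph parameter. A \emph{certificate} is a set of BFS sources that yields good enough bounds, and a certificate of size $\ell$ can be checked in $O(m\ell)$ time. They proved that the mere existence of small certificates gives subquadratic algorithms. Their radius algorithm is within a polylogarithmic factor of the checking time. Their diameter algorithm, however, performs more than $\sqrt n$ searches even when $\ell$ is constant, and their algorithm for all eccentricities pays the product of two certificate sizes. This leaves the following.

\begin{quote}
\textbf{Main question:} How many searches are needed to compute the radius, the diameter, or all eccentricities of a graph that has an unknown certificate of size $\ell$?
\end{quote}

The answer is $\Theta(\ell\log(2n/\ell))$ in all three cases.

\subsection{Our contributions}

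A \emph{query} at a node returns its distances to all nodes. Formal definitions of the certificates are in Section~\ref{sec:prelim}. The bounds in Theorems~\ref{th:rad} to~\ref{th:all} are in expectation. Our proofs also give them with high probability when $\log n$ replaces the logarithmic factors.

\paragraph{Radius.}
A radius certificate is a set $L$ such that every node is at distance at least $\rad(G)$ from some node of $L$. Theorem~1 of~\cite{DDHV} gives a Monte Carlo algorithm with $O(\ell\log^3 n)$ queries. We remove two logarithmic factors and the possibility of error.

\begin{theorem}\label{th:rad}
Given $G$ and $\ell\le n$ such that $G$ has a radius certificate of size at most $\ell$, a Las Vegas algorithm computes $\rad(G)$ and a radius certificate of size $O(\ell\log(2n/\ell))$. It uses $O(\ell\log(2n/\ell))$ queries and $O(m\ell\log(2n/\ell))$ time.
\end{theorem}

\paragraph{Diameter.}
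A diameter certificate is a set $U$ such that the balls of radius $\diam(G)-e(x)$ around the nodes $x\in U$ cover the graph. Theorem~2 of~\cite{DDHV} gives time $O(m\sqrt{\ell n}\log^{3/2}n)$, and a bound similar to that for the radius is stated there as open. Our main result provides it.

\begin{theorem}\label{th:diam}
Given $G$ and $\ell\le n$ such that $G$ has a diameter certificate of size at most $\ell$, a Las Vegas algorithm computes $\diam(G)$ with $O(\ell\log(2n/\ell))$ queries in $O(m\ell\log(2n/\ell))$ time.
\end{theorem}

The difficulty is that the radii of the balls depend on unknown eccentricities. We replace $e(x)$ by the largest distance from $x$ to a sample of $O(\ell)$ nodes. The resulting upper bounds on $d(u,v)$ are valid only for most nodes $v$, and good only for most nodes $u$. We reweight both kinds of exceptions over $O(\log(2n/\ell))$ rounds. In the end, all but $O(\ell)$ nodes are exceptions in so few rounds that every pair of them is handled correctly in some common round.

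A weaker notion is the \emph{extended} diameter certificate: a set $X$ such that every pair $u,v$ has some $x\in X$ with $d(u,x)+d(x,v)\le\diam(G)$. Theorem~3 of~\cite{DDHV} shows that an algorithm which reasons by the triangle inequality must query such a set. We prove a converse.

\begin{theorem}\label{th:ext}
Given $G$ and $\ell\le n$ such that $G$ has an extended diameter certificate of size at most $\ell$, a Las Vegas algorithm computes $\diam(G)$ with $O(\ell\log n)$ queries, in polynomial time.
\end{theorem}

\paragraph{All eccentricities.}
Here a certificate has two parts, which make the lower and the upper bounds exact at every node. Let $\ell^*$ be the minimum size of a tight lower certificate, and let $\Umin$ be the minimum tight upper certificate. Theorem~4 of~\cite{DDHV} gives time $O(m\ell^*|\Umin|\log^2 n)$. We replace the product by a maximum.

\begin{theorem}\label{th:all}
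Let $\ell=\max\{\ell^*,|\Umin|\}$. Given only $G$, a Las Vegas algorithm computes all eccentricities, the set $\Umin$, and a tight lower certificate of size $O(\ell^*\log(2n/\ell^*))$. It uses $O(\ell\log(2n/\ell))$ queries and $O(m\ell\log(2n/\ell))$ time.
\end{theorem}

Proposition~\ref{prop:unbalanced} adds the bound $|\Umin|+O(\ell^*\log^2 n)$, which is better when $\Umin$ is much larger than $\ell^*$.

\paragraph{Lower bounds.}
The next theorem applies to any algorithm that sees the graph only through queries, whatever computation it performs.

\begin{theorem}\label{th:lb}
Let $16\le\ell\le n$, and consider any one of the three problems on the $n$-node graphs that have a certificate of size at most $\ell$ for it. An algorithm with error probability at most $1/3$ needs $\Omega(\ell\log(2n/\ell))$ expected queries on some of these graphs. A deterministic algorithm needs $\Omega(n)$ queries.

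Moreover, a radius or diameter algorithm with error probability at most $1/3$ on all graphs needs $\Omega(n)$ expected queries on some graph with a certificate of size at most two.
\end{theorem}

Thus Theorems~\ref{th:rad}, \ref{th:diam} and~\ref{th:all} are optimal in queries, and so is Theorem~\ref{th:ext} when $\ell\le n^{1-\Omega(1)}$. Randomness is necessary, and so is the knowledge of $\ell$ in the first two theorems. Outside the query model, we prove a bound conditional on the Strong Exponential Time Hypothesis (SETH) for randomized algorithms.

\begin{theorem}\label{th:seth}
Let $0<\alpha<1$ and $\gamma>0$. Unless SETH fails, no bounded-error algorithm computes in $O(m\ell^{1-\gamma})$ time the diameter of graphs with a diameter certificate of size at most $\ell=\Theta(n^\alpha)$.
\end{theorem}

\paragraph{Approximating diameter.}
Our diameter algorithm also gives a $c$-approximation whenever a $c$-approximate certificate of size $\ell$ exists (Proposition~\ref{prop:diam}). It is asked in~\cite{DDHV} whether every graph with diameter divisible by $k$ has a $(2-1/k)$-approximate certificate of size $\widetilde O(n^{1/k})$, and also whether size $\widetilde O(m^{1/k})$ is always possible. A positive answer would therefore give approximation algorithms that match the lower bounds of~\cite{DLV25}. Both answers are negative.

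\begin{theorem}\label{th:approx}
For every fixed $k\ge3$, there are arbitrarily large graphs of diameter $k$ in which every $c$-approximate diameter certificate with $c<2$ has size $\Omega(n^{1/(k-1)})$. If $k=2^t-1$, there are such graphs in which the size is $\Omega(n^{1/t})$ and $\Omega(m^{1/(t+1)})$.
\end{theorem}

\subsection{Related work}

As far as we know, the bounds of~\cite{DDHV} were the best in terms of minimum certificate size. That paper also gives deterministic algorithms parameterized by antipodes and packings. Funke, Proissl and Storandt~\cite{FPS25} compute the radius in $\widetilde O(d^3m)$ expected time, where the combinatorial dimension $d$ is at least the minimum size of a radius certificate. These algorithms also find a center or a diametral node, which ours do not (see Section~\ref{sec:lb}).

The radius and diameter bounds of~\cite{DDHV} rest on the covert set-cover algorithm of Sen and Muralidhara~\cite{SM10}. We use multiplicative weights instead. Reweighting for covering problems goes back to Clarkson~\cite{Cla95} and to Br\"onnimann and Goodrich~\cite{BG95}. Sampling both rows and columns is standard in sublinear algorithms for games and covering programs~\cite{GK95,KY14}. Our selection step is closest to the \textsc{LearnOrCover} algorithm of Gupta, Kehne and Levin~\cite{GKL21}, whose method essentially gives $O(\ell\log n)$ queries for testing one fixed value of the radius. We use quantiles to avoid a search over that value. The case $\ell=1$ of our matrix formulation is a saddlepoint problem, studied with entry queries in~\cite{DHJKW24}.

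Estimating eccentricities from a sample is an idea of~\cite{DD21,DDHV}, and our final majority argument is that of boosting~\cite{Fre95}. The new ingredient for the diameter is a penalty rule, which lets one sample serve $\Theta(\ell)$ adaptive choices of balls at no asymptotic loss. For diameter approximation in general graphs, see~\cite{CGR16,KRQV26}.

\subsection{Structure of the paper}

Part~\ref{part:tools} contains the definitions (Section~\ref{sec:prelim}) and the selection procedure common to our algorithms (Section~\ref{sec:select}). Part~\ref{part:algo} applies it to the radius (Section~\ref{sec:rad}), the diameter (Section~\ref{sec:diam}) and all eccentricities (Section~\ref{sec:all}). Part~\ref{part:limits} proves the lower bounds on queries (Section~\ref{sec:lb}), on time (Section~\ref{sec:seth}) and on approximate certificates (Section~\ref{sec:approx}).

\part{Certificates and reweighting}\label{part:tools}

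\section{Preliminaries and definitions}\label{sec:prelim}

Graphs are connected, undirected and unweighted, with node set $V$, $n\ge2$ nodes and $m$ edges. A query takes $O(m)$ time. The eccentricity of $u$ is $e(u)=\max_v d(u,v)$, and $F(u)$ is the set of nodes attaining this maximum. The radius and the diameter are the minimum and the maximum eccentricity. For $L,U\subseteq V$, put
\[
e_L(u)=\max_{x\in L}d(u,x),\qquad e^U(u)=\min_{x\in U}\bigl(d(u,x)+e(x)\bigr),
\]
with $e_\emptyset=0$ and $e^\emptyset=\infty$. Then $e_L\le e\le e^U$. The following notions come from~\cite{DDHV}.
\begin{itemize}
\item $L$ is a \emph{radius certificate} if $\min_u e_L(u)=\rad(G)$.
\item $U$ is a \emph{$c$-approximate diameter certificate} if $\max_u e^U(u)\le c\cdot\diam(G)$, and a \emph{diameter certificate} if this holds with $c=1$.
\item $L$ is a \emph{tight lower certificate} if $e_L=e$, and $U$ is a \emph{tight upper certificate} if $e^U=e$.
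\end{itemize}

\begin{lemma}[{\cite[Proposition~1 and Lemma~5]{DDHV}}]\label{lem:upper}
There is a unique tight upper certificate $\Umin$ of minimum size. For any $U\subseteq V$, a node of minimum eccentricity among those with $e(v)<e^U(v)$ belongs to $\Umin$.
\end{lemma}

Let $w$ be a positive weight function on a finite set. The \emph{mass} of a subset is its share of the total weight. Drawing from $w$ means drawing with probability proportional to weight. The \emph{$\alpha$-quantile} of a function $f$ is the least $\theta$ such that $\{f\le\theta\}$ has mass at least $\alpha$. In particular, $\{f<\theta\}$ has mass less than $\alpha$. We charge unit time for arithmetic on weights and for drawing a uniform real number. Drawing from $w$ then takes linear time, and so does computing a quantile, by weighted selection~\cite{BFPRT73}.

Suppose that weights $p$ on $N\ge\ell$ elements start at $1$ and are only ever doubled. We write $Z(p)$ for a set of $\ell$ heaviest elements at the end. We write $\beta(p)$ for the largest number of times that an element outside $Z(p)$ was doubled, or $0$ if there is no such element.

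\begin{lemma}\label{lem:count}
If the sets that are successively doubled have masses $\sigma_1,\sigma_2,\dots$ just before their doubling, then $\beta(p)\le\bigl(\ln(N/\ell)+\sum_j\sigma_j\bigr)/\ln2$.
\end{lemma}

\begin{proof}
The final total weight is $N\prod_j(1+\sigma_j)$, and it is at least $\ell\,2^{\beta(p)}$.
\end{proof}

\section{Selecting nodes through quantiles}\label{sec:select}

Let $\U$ be a set of $N\ge n$ \emph{rows}. In all our applications but one, $\U=V$. Fix an integer $1\le\ell\le n$ and a number $\Lambda\ge\ln(100N/\ell)$, and set
\[
\delta=\frac1{200},\qquad \eps=\frac\delta\ell,\qquad \eta=\delta^2,\qquad k=\frac{\ell}{\delta^2},\qquad R=\Bigl\lceil\frac{2\Lambda}{\delta^2}\Bigr\rceil .
\]
We will use that $k\eps=1/\delta$, $k\eta=\ell$, $k\eta\eps=\delta$ and $\ln(N/\ell)\le\Lambda\le\delta R$. The constants are not optimized. Unless stated otherwise, $\Lambda=\ln(100N/\ell)$. The high-probability versions of our theorems follow by taking $\Lambda$ to be a large multiple of $\ln n$.

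A \emph{selector} maintains weights $w$ on $V$, initially all equal to $1$. It runs for $R$ rounds of $k$ steps each. Before the steps of round $j$, it receives a distribution $p_j$ on rows and a cost function $f_j:\U\times V\to\mathbb Z$. Both may depend on the past. Step $t$, in round $j$, is as follows.
\begin{enumerate}
\item[(S1)] Independently draw a row $u_t$ from $p_j$ and a node $x_t$ from $w$.
\item[(S2)] Compute the $\eps$-quantile $\theta_t$ of $f_j(u_t,\cdot)$ with respect to $w$.
\item[(S3)] \emph{Reward} every node $x$ with $f_j(u_t,x)<\theta_t$ by multiplying $w(x)$ by $1+\eta$.
\end{enumerate}
The \emph{plain} selector does nothing else. The \emph{guarded} selector of Section~\ref{sec:diam} also lowers some weights at the end of each step. In both cases a step multiplies the total weight by at most $1+\eta\eps$, so the final total weight $W$ satisfies
\begin{equation}\label{eq:W}
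W\le ne^{\delta R}.
\end{equation}

The result of round $j$ is the function
\[
\lambda_j(u)=\min\{f_j(u,x_t): t\text{ is a step of round }j\}.
\]
Let $a(x)$ be the total number of rewards of $x$, and let $A$ be the sum of the $\ell$ largest values $a(x)$. For a function $\tau:\U\to\mathbb Z$, define
\[
S_\tau=\sum_{j=1}^R p_j\{u:\lambda_j(u)>\tau(u)\},\qquad C_\tau=\bigl|\{t:\theta_t>\tau(u_t)\}\bigr| .
\]
The selector does not know $\tau$, which appears only in the analysis.

\begin{lemma}\label{lem:select}
Fix $\tau$. Statements (a) and (b) hold for both selectors.
\begin{enumerate}
\item[(a)] If a set $X$ of at most $\ell$ nodes satisfies $\min_{x\in X}f_j(u,x)\le\tau(u)$ for all $u$ and $j$, then $C_\tau\le A$.
\item[(b)] With probability at least $1-e^{-\Lambda}$, we have $S_\tau\le C_\tau/k+2\delta R$.
\item[(c)] The plain selector always satisfies $A\le4\delta kR$.
\end{enumerate}
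\end{lemma}

\begin{proof}
(a) Every step counted by $C_\tau$ rewards a node of $X$.

(b) Condition on everything that precedes the steps of round $j$, and fix a row $u$. Let $\theta_t(u)$ be the $\eps$-quantile of $f_j(u,\cdot)$ for the weights at the start of step $t$. Say that step $t$ \emph{serves} $u$ if $f_j(u,x_t)\le\tau(u)$. Call it a \emph{chance} for $u$ if $\theta_t(u)\le\tau(u)$ and no earlier step of the round served $u$.

Each chance serves $u$ with conditional probability at least $\eps$, and at most one chance does. So the expected number of chances is at most $1/\eps$. If $\lambda_j(u)>\tau(u)$, then each of the $k$ steps is a chance or has $\theta_t(u)>\tau(u)$. Hence, summing over the steps of the round,
\[
k\Pr[\lambda_j(u)>\tau(u)]\le\frac1\eps+\sum_t\Pr[\theta_t(u)>\tau(u)].
\]
Average this over $u$ drawn from $p_j$. As $u_t$ is independent of the weights at the start of step $t$, the last sum becomes the expected contribution of round $j$ to $C_\tau$. Thus the contribution of round $j$ to $S_\tau-C_\tau/k$ has conditional expectation at most $1/(k\eps)=\delta$. It lies in $[-1,1]$. By the Azuma--Hoeffding inequality, the total exceeds $2\delta R$ with probability at most $e^{-\delta^2R/2}\le e^{-\Lambda}$.

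(c) Apply the inequality of arithmetic and geometric means to the $\ell$ most rewarded nodes. With~\eqref{eq:W}, it gives $\ell(1+\eta)^{A/\ell}\le ne^{\delta R}$. Since $\ln(1+\eta)\ge\eta/2$, we get $A\le4\delta R\ell/\eta=4\delta kR$.
\end{proof}

For the radius and the diameter, the distributions $p_j$ are produced by the following \emph{quantile rule}. Keep weights $p$ on rows, initially $1$, and let $p_j$ be their normalization at the start of round $j$. At the end of the round, compute the $3/4$-quantile $\mu_j$ of $\lambda_j$ with respect to $p_j$. Then double $p(u)$ for every row with $\lambda_j(u)>\mu_j$. These rows have mass at most $1/4$, so Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:beta}
\beta(p)\le(\delta+1/4)R/\ln2<0.37R .
\end{equation}

Let $\mu^{(b)}$ be the $(b+1)$-th smallest of the values $\mu_j$, or $+\infty$ if $b\ge R$. Let $\theta^*$ be the $(A+1)$-th largest of the values $\theta_t$, or $-\infty$ if $A\ge kR$. For a constant $\tau$, we have $\theta^*\le\tau$ if and only if $C_\tau\le A$. Our algorithms use $\mu^{(b)}$ as an upper bound and $\theta^*$ as a lower bound. The next lemma says that a given value is unlikely to separate them.

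\begin{lemma}\label{lem:gap}
Use the quantile rule and fix an integer $\tau$. Let $b$ be a nonnegative integer that may depend on the run. The probability that $b\le R/2$, $A\le12\delta kR$ and $\theta^*\le\tau<\mu^{(b)}$ all hold is at most $e^{-\Lambda}$.
\end{lemma}

\begin{proof}
On this event, at least $R/2$ rounds have $\mu_j>\tau$. In each of them, the rows with $\lambda_j(u)\ge\mu_j$ have mass more than $1/4$. Hence $S_\tau>R/8$. Also $C_\tau/k\le A/k\le12\delta R$. As $1/8>14\delta$, the inequality of Lemma~\ref{lem:select}(b) fails.
\end{proof}

\part{Algorithms for graphs with small certificates}\label{part:algo}

\section{Computing the radius}\label{sec:rad}

We solve a more general problem. For a matrix $M:\U\times V\to\mathbb Z$ and a set $X$ of columns, let
\[
\val(X)=\max_{u\in\U}\min_{x\in X}M(u,x).
\]

\begin{proposition}\label{prop:matrix}
By reading $O(\ell\Lambda)$ rows and columns of $M$, with $O(N\ell\Lambda)$ further time, one can compute a set $X'$ of $O(\ell\Lambda)$ columns and numbers $y^-,y^+$ with the following properties.
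\begin{enumerate}
\item[(i)] Always, $\val(V)\le\val(X')\le y^+$, and $y^-\le\val(X)$ for every set $X$ of at most $\ell$ columns.
\item[(ii)] If some such $X$ has $\val(X)=\val(V)$, then $y^-=y^+$ with probability at least $1-2e^{-\Lambda}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Run the plain selector with $f_j=M$ and the quantile rule. Each step reads one row and one column, and takes $O(N)$ time. Then read the rows of $Z=Z(p)$, and let $y_Z=\max_{z\in Z}\min_xM(z,x)$. Note that $y_Z\le\val(V)$. Let $X'$ consist of all the nodes $x_t$ and of one minimizing column for each row of $Z$. With $b=\beta(p)$, output
\[
y^+=\max\{y_Z,\mu^{(b)}\},\qquad y^-=\max\{y_Z,\theta^*\}.
\]

A row $u\notin Z$ is doubled at most $b$ times. So among the $b+1$ rounds with the smallest $\mu_j$, there is one with $\lambda_j(u)\le\mu_j\le\mu^{(b)}$. This proves $\val(X')\le y^+$. Lemma~\ref{lem:select}(a) with $\tau=\val(X)$ gives $\theta^*\le\val(X)$, which completes (i).

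Under the hypothesis of (ii), we have $y^-\le\val(V)\le y^+$. If $y^-<y^+$, then $y^+=\mu^{(b)}$. Hence $\theta^*\le\tau<\mu^{(b)}$ holds for $\tau=\val(V)$ or for $\tau=\val(V)-1$. By~\eqref{eq:beta}, Lemma~\ref{lem:select}(c) and Lemma~\ref{lem:gap}, each of these two events has probability at most $e^{-\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rad}]
Take $\U=V$ and $M(u,x)=-d(u,x)$. A row or a column costs one query. We have $\val(X)=-\min_ue_X(u)$ and $\val(V)=-\rad(G)$. Repeat Proposition~\ref{prop:matrix} until $y^-=y^+$, which takes $O(1)$ expected trials. By (i), we then have $y^+=-\rad(G)$, and $X'$ is a radius certificate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
Take $\U=V\times V$ and $M((u,v),x)=d(u,x)+d(x,v)$. A row costs two queries and a column costs one. We have $\val(V)=\diam(G)$, and the sets attaining this value are the extended diameter certificates. Repeat as above, now with $N=n^2$.
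\end{proof}

\section{Computing the diameter}\label{sec:diam}

The previous proof maintains $n^2$ weights, which is too slow. We now keep separate weights for the two ends of a pair.

The \emph{guarded selector} has row set $V$. It maintains additional weights $q$ on $V$, initially $1$. Let $q_j$ be their normalization at the start of round $j$. The round begins by querying $k/\delta$ nodes drawn independently from $q_j$. Let $\rho_j(x)$ be the largest distance from $x$ to these nodes, so that $\rho_j(x)\le e(x)$. The cost function of the round is
\[
f_j(u,x)=d(u,x)+\rho_j(x).
\]
Say that $v$ \emph{escapes} $x$ in round $j$ if $d(x,v)>\rho_j(x)$. Each step performs (S1)--(S3), followed by:
\begin{enumerate}
\item[(S4)] Independently draw $v_t$ from $q_j$. \emph{Penalize} every node $x$ that $v_t$ escapes by halving $w(x)$.
\end{enumerate}
At the end of the round, double $q$ on the set $Q_j$ of nodes that escape at least one of the nodes $x_t$ of the round.

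A step is implemented by querying $u_t$, $x_t$ and $v_t$. The whole run thus uses $O(\ell\Lambda)$ queries, with $O(n)$ further time per query. By the triangle inequality,
\begin{equation}\label{eq:valid}
d(u,v)\le\lambda_j(u)\qquad\text{for all }u\in V\text{ and }v\notin Q_j .
\end{equation}

The purpose of (S4) is to keep $Q_j$ small. A fixed node $x$ is escaped by little mass on average. However, rewards favor the nodes for which $\rho_j$ happens to be too low, and the penalties offset this bias.

\begin{lemma}\label{lem:guard}
With probability at least $1-2e^{-\Lambda}$, the guarded selector satisfies $A\le12\delta kR$ and $\beta(q)\le21\delta R$.
\end{lemma}

\begin{proof}
Let $\pi(x)$ be the total number of penalties of $x$. The final weights are $w(x)=(1+\eta)^{a(x)}2^{-\pi(x)}$. Put $Y=\sum_x2^{\pi(x)}$.

\emph{Penalties are rare.} Fix $x$ and condition on everything before round $j$. The $k/\delta$ initial samples and the $k$ nodes $v_t$ of the round are independent draws from $q_j$. Order them by decreasing distance from $x$, breaking ties at random. If $x$ gets at least $s$ penalties in the round, then the first $s$ draws in this order are all among the $v_t$. By symmetry, this has probability at most $(k/(k+k/\delta))^s\le\delta^s$. So the round multiplies $2^{\pi(x)}$ by a factor whose conditional expectation is at most
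\[
1+\sum_{s\ge1}2^{s-1}\delta^s\le1+2\delta .
\]
Therefore $\E Y\le ne^{2\delta R}$. By Markov's inequality, with probability at least $1-e^{-\Lambda}$,
\begin{equation}\label{eq:Y}
Y\le ne^{3\delta R}.
\end{equation}

\emph{Escapes cost weight.} Let $\sigma_t$ be the $q_j$-mass of the nodes that escape $x_t$, and let $\Sigma=\sum_t\sigma_t$ over all steps. Condition on everything before step $t$, and let $\nu$ be the probability that $v_t$ escapes $x_t$. Let $\phi_t$ be the mass of the nodes penalized in step $t$, for the weights $w$ at the start of the step.

The variable $\sigma_t$ depends only on $x_t$, and $\phi_t$ only on $v_t$. They are thus independent, and both have mean $\nu$. The step multiplies the total weight by at most $1+\eta\eps-\phi_t/2$. Also $(3/2)^{\sigma_t}\le1+\sigma_t/2$ by convexity. The product of these two factors has expectation at most
\[
(1+\eta\eps-\nu/2)(1+\nu/2)\le e^{\eta\eps}.
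\]
It follows that $\E[W(3/2)^\Sigma]\le ne^{\delta R}$. Hence, with probability at least $1-e^{-\Lambda}$,
\begin{equation}\label{eq:Sigma}
W(3/2)^\Sigma\le ne^{2\delta R}.
\end{equation}

Now assume \eqref{eq:Y} and~\eqref{eq:Sigma}. The Cauchy--Schwarz inequality gives
\[
W\ge\sum_x2^{-\pi(x)}\ge n^2/Y\ge ne^{-3\delta R}.
\]
Thus $\Sigma\le5\delta R/\ln(3/2)\le13\delta R$. As $\sum_jq_j(Q_j)\le\Sigma$, Lemma~\ref{lem:count} gives $\beta(q)\le14\delta R/\ln2\le21\delta R$.

Finally, let $X$ consist of the $\ell$ most rewarded nodes. The inequality of means, Cauchy--Schwarz, \eqref{eq:W} and~\eqref{eq:Y} give
\[
\ell(1+\eta)^{A/(2\ell)}\le\sum_{x\in X}\sqrt{w(x)2^{\pi(x)}}\le\sqrt{WY}\le ne^{2\delta R}.
\]
Therefore $A\le6\delta R\ell/\ln(1+\eta)\le12\delta kR$.
\end{proof}

Let $D_\ell=\min_{|U|\le\ell}\max_ue^U(u)$ be the best upper bound on the diameter that $\ell$ nodes can certify. The following holds in every graph.

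\begin{proposition}\label{prop:diam}
With $O(\ell\Lambda)$ queries and $O(m\ell\Lambda)$ time, one can compute numbers $D^-,D^+$ with the following properties.
\begin{enumerate}
\item[(i)] Always, $\diam(G)\le D^+$ and $D^-\le D_\ell$.
\item[(ii)] With probability at least $1-3e^{-\Lambda}$, we have $D^+\le D_\ell$.
\item[(iii)] If $D_\ell=\diam(G)$, then $D^-=D^+$ with probability at least $1-4e^{-\Lambda}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Run the guarded selector with the quantile rule. Query the nodes of $Z=Z(p)\cup Z(q)$, and let $D_Z$ be their largest eccentricity. Note that $D_Z\le\diam(G)\le D_\ell$. With $b=\beta(p)+\beta(q)$, output
\[
D^+=\max\{D_Z,\mu^{(b)}\},\qquad D^-=\max\{D_Z,\theta^*\}.
\]

(i) If $b\ge R$, then $D^+=\infty$. Otherwise consider nodes $u,v$. If one of them is in $Z$, then $d(u,v)\le D_Z$. If not, there are at most $b$ rounds in which $p(u)$ or $q(v)$ is doubled. So among the $b+1$ rounds with the smallest $\mu_j$, there is one in which neither is doubled. For this round, \eqref{eq:valid} gives
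\[
d(u,v)\le\lambda_j(u)\le\mu_j\le\mu^{(b)} .
\]
Hence $\diam(G)\le D^+$. Next, let $U$ attain $D_\ell$. Since $\rho_j\le e$, we have $\min_{x\in U}f_j(u,x)\le e^U(u)\le D_\ell$ for all $u$ and $j$. Lemma~\ref{lem:select}(a) then gives $\theta^*\le D_\ell$.

(ii) On the event of Lemma~\ref{lem:guard}, we have $A\le12\delta kR$, and $b\le0.37R+21\delta R<R/2$ by~\eqref{eq:beta}. If $D^+>D_\ell$, then $\theta^*\le D_\ell<\mu^{(b)}$. Apply Lemma~\ref{lem:gap} with $\tau=D_\ell$.

(iii) Here $D^-\le D_\ell\le D^+$. If $D^-<D^+$, then $D^+=\mu^{(b)}$, so $\theta^*\le\tau<\mu^{(b)}$ for some $\tau\in\{D_\ell-1,D_\ell\}$. Apply Lemma~\ref{lem:guard} once and Lemma~\ref{lem:gap} twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diam}]
The hypothesis says that $D_\ell=\diam(G)$. Repeat Proposition~\ref{prop:diam} until $D^-=D^+$. This takes $O(1)$ expected trials, and the common value is the diameter by (i).
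\end{proof}

\section{Computing all eccentricities}\label{sec:all}

We run one selector for lower bounds and one for upper bounds, and we reweight the nodes at which they disagree.

\begin{proof}[Proof of Theorem~\ref{th:all}]
We first describe a trial whose parameter $\ell$ is only a guess. Run a plain selector with cost $-d(u,x)$ and a guarded selector, using the same distributions $p_j$. Write $\lambda_j^-$ and $\lambda_j^+$ for their respective results. The $p_j$ are again the normalizations of weights $p$ that start at $1$. This time, after both selectors have completed round $j$, we double $p(u)$ whenever
\[
\lambda_j^+(u)>-\lambda_j^-(u).
\]
The trial \emph{accepts} if $\beta(p)+\beta(q)<R$. It then queries the nodes of $Z(p)$ and builds a set $L$. This set contains the nodes $x_t$ of the plain selector, the nodes of $Z(q)$, and one node of $F(u)$ for each $u\in Z(p)$. It queries $L$ and outputs $e_L$.

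\emph{An accepting trial is correct.} Let $u\in V$ and $v\in F(u)$. If $u\in Z(p)$ or $v\in Z(q)$, then $e_L(u)=e(u)$ by construction. Otherwise, some round $j$ doubles neither $p(u)$ nor $q(v)$. By~\eqref{eq:valid},
\[
e(u)=d(u,v)\le\lambda_j^+(u)\le-\lambda_j^-(u)\le e_L(u).
\]

\emph{A large enough guess is likely to accept.} Suppose that $\ell\ge\max\{\ell^*,|\Umin|\}$. Apply Lemma~\ref{lem:select} to the plain selector with $\tau=-e$, taking for $X$ a minimum tight lower certificate. Apply it to the guarded selector with $\tau=e$ and $X=\Umin$, together with Lemma~\ref{lem:guard}. With probability at least $1-4e^{-\Lambda}$, we get $\beta(q)\le21\delta R$ and
\[
\sum_jp_j\{\lambda_j^->-e\}\le6\delta R,\qquad \sum_jp_j\{\lambda_j^+>e\}\le14\delta R .
\]
A node with $\lambda_j^-(u)\le-e(u)$ and $\lambda_j^+(u)\le e(u)$ is not doubled in round $j$. Lemma~\ref{lem:count} therefore gives $\beta(p)\le21\delta R/\ln2\le31\delta R$. Since $52\delta<1$, the trial accepts.

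\emph{Guessing.} Try $\ell=1,2,4,\dots$ until a trial accepts. If the guess reaches $n$, query all nodes. A trial uses $O(g(\ell))$ queries, where $g(\ell)=\ell\ln(100n/\ell)$. For $\ell\le n$ we have $1.5\,g(\ell)\le g(2\ell)\le2g(\ell)$, and a large enough guess fails with probability at most $0.04$. The expected total is thus $O(g(\max\{\ell^*,|\Umin|\}))$ queries, with $O(m)$ time per query.

\emph{The certificates.} Now $e$ is known. Starting from $U=\emptyset$, repeatedly query and add to $U$ a node of minimum eccentricity among those with $e(v)<e^U(v)$. By Lemma~\ref{lem:upper}, this produces $\Umin$ in $|\Umin|$ queries. For the matrix $M(u,x)=e(u)-d(u,x)$, we have $\val(V)=0$, and the sets of value $0$ are the tight lower certificates. Apply Proposition~\ref{prop:matrix} with doubling guesses until $y^+=0$, returning $V$ if the guess reaches $n$. As above, the expected number of queries and the expected output size are $O(g(\ell^*))$.
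\end{proof}

In the experiments of~\cite{DDHV}, $|\Umin|$ is usually far larger than $\ell^*$. For this case, we combine their all-eccentricity algorithm with the reweighting and rounding technique of online set cover~\cite{AAABN09}.

\begin{proposition}\label{prop:unbalanced}
A Las Vegas algorithm computes all eccentricities with $|\Umin|+O(\ell^*\log^2n)$ expected queries and $O(m)$ time per query.
\end{proposition}

\begin{proof}
Start with $L=U=\emptyset$ and $w(x)=1/(2n)$ for all $x$. Here $w(S)$ denotes the unnormalized weight of a set $S$. Nodes are queried when they join $L$. While $e_L\ne e^U$, query a node $u$ that minimizes $e_L(u)$ subject to $e_L(u)<e^U(u)$, and apply the first relevant case.
\begin{enumerate}
\item If $e_L(u)=e(u)$, add $u$ to $U$.
\item If $w(F(u))<1$, then for each $x\in F(u)$, add $x$ to $L$ independently with probability $\min\{1,2w(x)\ln n\}$, and double $w(x)$.
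\item Otherwise, add one node of $F(u)$ to $L$.
\end{enumerate}
At termination, $e_L=e=e^U$.

In case~1, $u$ has minimum eccentricity among the nodes with $e(v)<e^U(v)$. It is thus a new element of $\Umin$ by Lemma~\ref{lem:upper}. Case~2 doubles a weight smaller than $1$ in a fixed minimum tight lower certificate. It therefore occurs $O(\ell^*\log n)$ times, each with $O(\log n)$ expected queries.

For case~3, fix $u$. The quantity $\mathbf 1[L\cap F(u)=\emptyset]\cdot n^{2w(F(u))}$ is a supermartingale, because a node $x$ being doubled stays out of $L$ with probability at most $n^{-2w(x)}$. It starts at most at $n$, and case~3 for $u$ requires it to be at least $n^2$. So case~3 occurs for $u$ with probability at most $1/n$, and it does so at most once. Its total expected cost is $O(1)$ queries.
\end{proof}

\part{Limits of certificates}\label{part:limits}

\section{Lower bound on the number of queries}\label{sec:lb}

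We hide $\Theta(\ell)$ independent linear orders in a graph, in such a way that an algorithm must reach the top of many of them.

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Let $K=2\lfloor\ell/16\rfloor$ and $s=\lfloor(n-3)/(2K)\rfloor$. Then $\ell/16\le K\le\ell/8$ and $s+1>3n/\ell$. In particular, $s\ge3$. For $1\le i\le K$, \emph{block} $i$ consists of nodes $a^i_h$ and $b^i_h$ for $1\le h\le s$. We call $h$ their \emph{level}. The remaining nodes, at least three, are \emph{spare}. The identifier of a node shows its block and its type ($a$, $b$ or spare). Within each block and each of the types $a$ and $b$, identifiers are assigned to levels by an independent uniform permutation. Let
\[
\Gamma=\{a^i_hb^i_{h'}:1\le i\le K,\ h\le h'\}.
\]
For each problem, we define a graph $G$, and a graph $G_i$ for each odd $i$, on these nodes.

\emph{Radius.} Let $G$ be the complement of the graph formed by $\Gamma$ and a fixed star spanning the spare nodes. All eccentricities in $G$ equal $2$. Let $L$ consist of all nodes $a^i_1$ and $b^i_s$ and the two ends of one edge of the star. This is a radius certificate of size $2K+2$. Obtain $G_i$ by adding the edge $a^i_sb^i_s$. Then $a^i_s$ is universal, so the radius is $1$ and any two nodes form a radius certificate.

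\emph{All eccentricities.} Use the same graphs, but leave one spare node $c$ out of the star, so that $c$ is universal. The set $L$ is a tight lower certificate of both $G$ and $G_i$. The sets $\{c\}$ and $\{c,a^i_s\}$ are tight upper certificates of $G$ and $G_i$ respectively. The eccentricity of $a^i_s$ differs in the two graphs.

\emph{Diameter.} Let $G$ consist of $\Gamma$ and a clique on all the $b$-nodes and spare nodes. Its diameter is $3$, and the clique nodes have eccentricity $2$. The $K$ nodes $b^i_s$ dominate $G$, so they form a diameter certificate. Obtain $G_i$ by deleting the edge $b^i_sb^{i+1}_s$. Then $d(a^i_s,a^{i+1}_s)=4$, while a spare node still has eccentricity $2$. So $G_i$ has diameter $4$ and a certificate of size one.

In all three cases, the certificates have total size at most $\ell$, and two properties hold.
\begin{enumerate}
\item[(P1)] In $G$, the answer to a query at level $h$ of a block is determined by the identifiers at levels $1,\dots,h$ of that block. The answer at a spare node is fixed.
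\item[(P2)] Distances in $G$ and $G_i$ differ only between nodes of level $s$ in blocks $i$ and $i+1$.
\end{enumerate}
For (P1), a distance is determined by the blocks and types of its ends, except between $a^i_h$ and $b^i_{h'}$, where it depends on whether $h\le h'$. In the first two cases, (P2) holds because all distances are at most $2$. In the third, consider a shortest path through the deleted edge. Its ends lie in $\{a^i_1,\dots,a^i_s,b^i_s\}$ and in the corresponding set for block $i+1$. If one end is $a^i_h$ with $h<s$, we can replace $b^i_s$ by $b^i_h$ on the path, and likewise in block $i+1$.

Call a block \emph{finished} once one of its nodes of level $s$ has been queried. Suppose that, for every odd $i$, an algorithm outputs the answer for $G$ with probability at least $1/4$ higher on $G$ than on $G_i$. This holds if its error is at most $1/3$. With the same identifiers and coins, (P2) shows that the two runs agree until block $i$ or $i+1$ is finished. So the run on $G$ finishes at least $K/8$ blocks in expectation.

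Now consider the run on $G$. After each query, reveal the identifiers at all levels of the block up to that of the queried node. By (P1), this determines the answer. Let $r_i$ be the number of unrevealed levels in block $i$, and let $H_r=1+1/2+\dots+1/r$, with $H_0=0$. A query at a revealed or spare node changes nothing. Any other query hits a uniformly random unrevealed level of its block, so it replaces $r_i$ by a uniform element of $\{0,\dots,r_i-1\}$. Since
\[
H_r-\frac1r\sum_{h=0}^{r-1}H_h=1,
\]
each query decreases $\sum_iH_{r_i}$ by at most $1$ in expectation. A finished block has contributed a decrease of $H_s$. The expected number of queries is therefore at least
\[
\frac{KH_s}8\ge\frac{\ell}{128}\ln\frac{3n}{\ell}.
\]

Against a deterministic algorithm, assign the levels adversarially. A queried node that has no level yet gets the lowest free level of its block, together with an arbitrary free node of the other type. By (P1), the answers are consistent with every completion of the assignment. Finishing a block takes $s$ queries, and (P2) forces $K/2$ blocks to be finished. This gives $Ks/2=\Omega(n)$ queries.

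For the last claim, take $\ell=n$. Suppose that a radius or diameter algorithm has error at most $1/3$ on all graphs, and makes at most $T$ expected queries on every $G_i$. If it attempts more than $12T$ queries, stop it and output the answer for $G$. That answer is now output with probability at least $2/3$ on $G$, and at most $1/3+1/12$ on $G_i$. The difference is at least $1/4$, so the bound above gives $12T=\Omega(n)$. Each $G_i$ has a certificate of size at most two.
\end{proof}

Our algorithms return neither a center nor a small diameter certificate, and this cannot be avoided. For odd $n\ge3$, delete from the complete graph a matching that covers all nodes but one, say $c$. There is a radius certificate of size two, and $c$ is the only center. The set $\{c\}$ is a diameter certificate, and every diameter certificate contains $c$. With random identifiers, a query at any other node reveals only one non-edge. Hence $o(n)$ queries produce a set of $o(n)$ nodes containing $c$ only with probability $o(1)$.

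\section{Lower bound on the running time}\label{sec:seth}

We adapt the split-and-list reduction of~\cite{Wil05,RV13} so that the graph has a small certificate whether or not the formula is satisfiable.

\begin{proof}[Proof of Theorem~\ref{th:seth}]
Take a CNF formula with $N$ variables and polynomially many clauses. Split the variables into groups of sizes $g$, $g$ and $N-2g$, where $g=\lfloor\alpha N/(1+\alpha)\rfloor$. Let $i$, $j$ and $z$ range over the assignments of the three groups. Create nodes $x_i,y_j,a_{iz},b_{jz}$, two nodes $c,c'$ for each clause, and four nodes $h,h',o,o'$. The edges are as follows.
\begin{itemize}
\item Join $x_i$ to every $a_{iz}$, and $y_j$ to every $b_{jz}$.
\item Join $c$ to $x_i$ if $i$ does not satisfy the clause, and to $b_{jz}$ if neither $j$ nor $z$ does.
\item Join $c'$ to $y_j$ if $j$ does not satisfy the clause, and to $a_{iz}$ if neither $i$ nor $z$ does.
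\item Join $h$ to all nodes $x_i$ and $a_{iz}$, and join $h'$ to all nodes $y_j$ and $b_{jz}$.
\item Join $o$ to every other node except the $a_{iz}$ and the $b_{jz}$.
\end{itemize}
Then $e(o)=2$ and $d(o',a_{iz})=3$, so the diameter is $3$ or $4$. Let $U$ consist of $o$ and all nodes $x_i$ and $y_j$. This set dominates the graph.

Suppose that the formula is unsatisfiable. Then $x_i$ reaches each $b_{jz}$ in two steps, through a clause falsified by $(i,j,z)$. It reaches the $a$-nodes through $h$, and all other nodes through $o$. So $e(x_i)\le2$, and symmetrically $e(y_j)\le2$. The diameter is $3$, and $U$ certifies it.

Suppose that $(i,j,z)$ satisfies the formula. The neighborhoods of $a_{iz}$ and $b_{jz}$ are disjoint. An edge between them could only be of the form $x_ic$ or $c'y_j$, and it would exhibit a falsified clause. So the diameter is $4$, and $U$ certifies it because it contains $o$.

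We have $n=\Theta(2^{N-g})$, $m=nN^{O(1)}$ and $\ell=|U|=2^{g+1}+1=\Theta(n^\alpha)$. We may assume $\gamma\le1$. Time $O(m\ell^{1-\gamma})$ would then decide satisfiability in time $2^{N-\gamma g}N^{O(1)}$, which contradicts SETH.
\end{proof}

\section{Lower bound on approximate certificates}\label{sec:approx}

The examples are the Sierpi\'nski graphs of Klav\v zar and Milutinovi\'c~\cite{KM97}.

\begin{proof}[Proof of Theorem~\ref{th:approx}]
The nodes of $S_r^t$ are the words of length $t$ over $r\ge2$ letters. The word $\omega ij^h$ is adjacent to $\omega ji^h$ for all distinct letters $i,j$, all $0\le h<t$ and all words $\omega$ of length $t-h-1$. There are $n=r^t$ nodes, each of degree at most $r$. The words with a given first letter induce a copy of $S_r^{t-1}$, and any two copies are joined by an edge. By induction, the diameter is at most $D=2^t-1$.

Fix a letter $z$. Map each word to the integer whose binary digits are $1$ exactly at the positions that carry $z$. This integer changes by at most $1$ along an edge. So every word that avoids $z$ is at distance $D$ from $z^t$.

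If $t|U|<r$, then some letter $z$ appears in no word of $U$. Every $x\in U$ then has $d(z^t,x)=e(x)=D$, and $e^U(z^t)=2D$. Thus a $c$-approximate certificate with $c<2$ has at least $r/t$ nodes. As $n=r^t$ and $m\le r^{t+1}$, this proves the second statement.

For the first, take the Cartesian product of $S_r^2$ with $k-3$ copies of the complete graph $K_r$. Its nodes are words of length $k-1$, and distances add over the factors. Its diameter is $k$, and every word that avoids $z$ is at distance $k$ from $z^{k-1}$. The same argument gives size at least $r/(k-1)$, where $n=r^{k-1}$.
\end{proof}

\section{Conclusion}

For the radius, the diameter and all eccentricities, computing the answer takes $\Theta(\log(2n/\ell))$ times as many queries as checking a certificate of size $\ell$, in the worst case. Some finer questions remain open. We do not know whether $O(\ell^*\log n+|\Umin|)$ queries suffice for all eccentricities. Theorem~\ref{th:ext} uses at least quadratic time, so it does not decide whether an unknown extended certificate of size $o(\log n)$ allows truly subquadratic time, as asked in~\cite{DDHV}. Finally, Theorem~\ref{th:lb} does not exclude fast deterministic algorithms that use the edges of the graph in other ways than through queries.

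\end{document}
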